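\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\cP}{\mathcal P}
\newcommand{\FM}{\mathcal F_M}
\newcommand{\FSM}{\mathcal F_{SM}}

\title{The Forbidden Topological Minors of Metrizable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{metrizable} if every consistent path system in it consists of geodesics for some positive edge weights. It is \emph{strictly metrizable} if these can always be made the unique geodesics. Cizma and Linial proved that each class has finitely many forbidden topological minors, and asked for the two lists. We determine both. There are exactly fifteen minimal non-metrizable graphs, and exactly nine minimal graphs that are not strictly metrizable. Strict metrizability is equivalent to excluding six explicit minors. Both classes can be recognized in linear time.
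\end{abstract}

\section{Introduction}

Choose a path between every two vertices of a connected graph, so that subpaths of chosen paths are again chosen. Are there positive edge weights that make all these paths geodesics? Cizma and Linial \cite{CL} call a graph \emph{metrizable} if the answer is always positive, and \emph{strictly metrizable} if ties can also be avoided. They showed that the corresponding sets $\FM$ and $\FSM$ of minimal forbidden topological minors are finite, and deduced that both properties are decidable in polynomial time. Their argument uses well-quasi-ordering and produces no list. They found eleven members of $\FM$ by computer and asked for both sets in full \cite[Open Problem 11.6]{CL}.

We solve this problem. Our results are as follows.
\begin{itemize}
\item The set $\FM$ consists of fifteen graphs, each with seven to ten vertices (Theorem \ref{thm:M}).
\item The set $\FSM$ consists of nine graphs, and the strictly metrizable graphs have exactly six excluded minors (Theorem \ref{thm:SM}).
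\item Both properties are decided by an explicit linear-time algorithm (Theorem \ref{thm:alg}).
\end{itemize}

Chudnovsky, Cizma and Linial enlarged the stock of non-metrizable graphs and restricted the shape of metrizable graphs on at least eleven vertices \cite{CCL1}. They also proved that strict metrizability is minor-closed \cite{CCL2}. Our four non-metrizable graphs beyond those of \cite{CL} occur as configurations in the proofs of \cite{CCL1}. Our contribution is that the lists are complete, and we claim no novelty for their individual members. Wang \cite{W} classified the theta graphs for both properties. He also mentions a companion manuscript on forbidden minors for strict metrizability. We have not seen it, and it may overlap with Theorem \ref{thm:SM}.

The closest work is by Liu, Zhang and Li \cite{LZL}. They characterize metrizable graphs in terms of chain lengths and local neighborhoods, and recognize them in time $O(|V|^2+|E|)$. Their main results allow ties and are not stated as a list of obstructions. We use two of their positive results (Theorem \ref{thm:LZL}), but not their classification, which necessarily overlaps with our treatment of small graphs in Section \ref{sec:est}. Encoding the choice between two routes by a threshold is an idea common to \cite{W} and \cite{LZL}, and we use it repeatedly.

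\subsubsection*{The role of computers}
The proofs below use no computer search. The certificates quoted from \cite{CL} were found by computer, but can be checked by hand.

\section{Definitions}

Graphs are finite and simple. We say that $G$ \emph{contains} $H$ if some subgraph of $G$ is a subdivision of $H$.

A \emph{path system} $\cP$ in a connected graph has one \emph{chosen} path $P_{uv}=P_{vu}$ for every two vertices, and every subpath of a chosen path is chosen. It is \emph{metric} if some positive edge weights $w$ make every chosen path a geodesic, and \emph{strictly metric} if they make it the only geodesic between its ends. A graph is \emph{(strictly) metrizable} if all path systems in its components are (strictly) metric. We write $d$ for weighted distance, and reserve \emph{shortest} for paths with the fewest edges. A system is \emph{neighborly} if every edge is chosen. In that case all chosen paths are induced.

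An edge is \emph{compliant} if its ends are joined by another path whose internal vertices have degree two. A graph is \emph{reduced} if it is $2$-connected, is not a cycle, and has no compliant edge. Suppressing its vertices of degree two gives a multigraph, its \emph{skeleton}. The edges of the skeleton correspond to paths called \emph{chains}. An edge or chain is \emph{long} if that path has at least two edges. Two vertices are \emph{twins} if they have the same neighbors apart from each other.

The graph $\Theta_{a,b,c}$ consists of three openly disjoint paths with $a,b,c$ edges and common ends. The wheel $W_n$ has hub $h$ and a rim of $n$ vertices. In $K_5-e$ we call the nonadjacent vertices $p,q$ and the others $x,y,z$. Replacing $px$ and $qy$ by paths with $s$ and $t$ edges gives $B(s,t)$.

We quote the following results.

\begin{theorem}[\cite{CL}]\label{thm:CL}
Each of the two properties passes to topological minors, holds for a graph if it holds for its blocks, holds for cycles, and is unaffected by deleting a compliant edge. Every $K_{2,n}$ is metrizable. Neither $K_{2,4}$ nor the triangular prism is strictly metrizable. A $2$-connected metrizable graph on at least eight vertices is planar.
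\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{thm:W}
$K_{2,3}$ is strictly metrizable and $\Theta_{3,3,3}$ is metrizable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.4 and Lemma 3.2]{LZL}}]\label{thm:LZL}
\textup{(a)} Every $B(s,t)$ is metrizable.
\textup{(b)} A neighborly system is metric if some chosen path misses at most two vertices, or misses exactly three vertices $a,b,g$ with $N(g)=\{a,b\}$.
\end{theorem}

Suppose that $H$ is not (strictly) metrizable but all its proper subgraphs are. By Theorem \ref{thm:CL}, $H$ is reduced. Moreover, every offending system in $H$ is neighborly, since an edge that is not chosen can be deleted and then restored with a large weight.

\section{The Obstructions}

Let $T$ be the hexagon $012345$ with a vertex $h$ joined to $1,3,5$. Thus $T$ is $K_4$ with the edges of a triangle subdivided once. Let $S$ be $K_4$ with the three edges at one vertex subdivided once. Let $D$ consist of two disjoint squares $x_iu_iy_iv_i$ $(i=1,2)$ and the two \emph{links} $x_1x_2$ and $y_1y_2$. The parts of $K_{2,4}$ are $\{x,y\}$ and $\{u_1,\dots,u_4\}$. In the table, ``subdivided'' means subdivided once.

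\begin{center}
\begin{tabular}{llc}
graph & description & order\\\hline
$F_1$ & $K_{2,4}$ with one edge subdivided & 7\\
$F_2$ & two squares sharing a vertex, with the two vertices opposite to it joined & 7\\
$F_3$ & $K_{3,3}$ with one edge subdivided & 7\\
$F_4$, $F_5$ & the prism with one edge subdivided (two choices) & 7\\
$F_6$ & $T$ with one long chain subdivided again & 8\\
$F_7$ & $S$ with an edge of its triangle subdivided & 8\\
$F_8$ & $S$ with one long chain subdivided again & 8\\
$F_9$ & $K_4$ with the edges of a $4$-cycle subdivided & 8\\
$F_{10}$ & $D$ with a link subdivided & 9\\
$F_{11}$ & $\Theta_{3,3,4}$ & 9\\
$F_{12}$ & $D$ with an edge of a square subdivided & 9\\
$F_{13}$ & $K_{2,4}$ with an added path $u_1zz'u_2$ & 8\\
$F_{14}$ & $K_{2,4}$ with added paths $u_1zu_2$ and $u_2z'u_3$ & 8\\
$F_{15}$ & $D$ with an added path $u_1zz'v_1$ & 10
\end{tabular}
\end{center}

\begin{theorem}\label{thm:M}
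$\FM=\{F_1,\dots,F_{15}\}$. In particular, a graph is metrizable if and only if it contains none of these graphs.
\end{theorem}

\begin{theorem}\label{thm:SM}
$\FSM=\{K_{2,4},\,F_2,\,D,\,F_9,\,K_{3,3},\,\text{the prism},\,\Theta_{3,3,3},\,T,\,S\}$. A graph is strictly metrizable if and only if it has none of
\[K_{2,4},\quad K_{3,3},\quad\text{the prism},\quad\Theta_{3,3,3},\quad T,\quad S\]
as a minor, and none of these six can be omitted.
\end{theorem}

The graphs $F_1,\dots,F_{11}$ are Graphs 1--11 of \cite{CL}, where they are shown to be non-metrizable. Appendix \ref{app} shows that $F_{12},\dots,F_{15}$ are not metrizable, and that $K_{3,3},T,S,\Theta_{3,3,3},D$ are not strictly metrizable. With Theorem \ref{thm:CL}, this shows that all the listed graphs are obstructions. Note that each $F_j$ contains one of the nine graphs of Theorem \ref{thm:SM}.

\begin{proposition}\label{prop:anti}
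In each of the two lists, no graph contains another.
\end{proposition}

\begin{proof}
If a $2$-connected graph contains another of the same cycle rank, it is a subdivision of it. This does not occur here. Graphs $F_j$ with the same skeleton have the same order, and the sets of long edges of $T,S,F_9$ are incomparable. It remains to exclude graphs of smaller rank.

In the second list, $K_{3,3}$ and the prism have rank four. They have six vertices and are cubic, so they contain no other member. The only member of rank two is $\Theta_{3,3,3}$, and it is not a subgraph of $D$ or $F_9$, the only others of order eight.

In the first list only $F_{11}$ has rank two. Among the graphs of rank three, only $F_{10}$ and $F_{12}$ have enough vertices to contain it, and every theta subgraph of these misses a vertex. The graphs $F_3,F_4,F_5$ have seven vertices and maximum degree three, which excludes $F_1$ and $F_2$. Deleting a chain from $F_{13}$ or $F_{15}$, and then compliant edges, leaves blocks that are $D$, $K_{2,4}$, or topological minors of some $B(s,t)$. The last two kinds are metrizable, and $D$ contains no $F_j$ by its order, rank and skeleton.

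Finally, $F_{14}$ is bipartite, has eight vertices, and has only five of degree at least three. So it could contain only $F_1$ or $F_2$. Its vertices of degree four are $x,y,u_2$. Four openly disjoint $xy$ paths must all have two edges, and $u_2$ is adjacent to $x$ and $y$. This excludes $F_1$. A bipartite subdivision of $F_2$ on at most eight vertices is obtained by subdividing the edge outside the squares. Its vertex of degree four has two vertices of degree three at distance two, so it would have to be $u_2$, and these would be $u_1,u_3$. But all their common neighbors are adjacent to $u_2$, and so are already used in the squares.
\end{proof}

\section{Basic Properties of Path Systems}

An edge is \emph{idle} if it lies in no longer chosen path.

\begin{lemma}\label{lem:idle}
Let $\cP$ be neighborly in $H$ and let $uv$ be idle. Suppose that $Q$ is another $uv$ path all of whose proper subpaths are chosen. If $H-uv$ is (strictly) metrizable, then $\cP$ is (strictly) metric.
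\end{lemma}

\begin{proof}
No other chosen path contains both $u$ and $v$. So replacing $P_{uv}$ by $Q$ gives a path system in $H-uv$. Realize it and put $w(uv)=w(Q)$. In the strict case put $w(uv)=w(Q)-\varepsilon$. For any other pair, a path through $uv$ corresponds to a walk through $Q$, which is strictly heavier than the chosen path. So a small $\varepsilon$ does no harm.
\end{proof}

The lemma applies to every idle edge in a triangle, and in particular to an edge between twins in a $2$-connected graph.

Let $\cP$ be neighborly, and let $g$ have degree two, with nonadjacent neighbors $a,b$. Let $V_a$ be the set of vertices $u$ such that $P_{gu}$ starts with $ga$, and define $V_b$ likewise. A \emph{free pair at $g$} is a pair $u\in V_a$, $u'\in V_b$ such that $P_{bu}$ and $P_{au'}$ are disjoint. Necessarily $u\ne a$ and $u'\ne b$.

\begin{lemma}\label{lem:free}
If suppressing $g$ gives a strictly metrizable graph and there is no free pair at $g$, then $\cP$ is strictly metric.
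\end{lemma}

\begin{proof}
Strictly realize the system that $\cP$ induces after suppressing $g$, and put $\psi(u)=d(a,u)-d(b,u)$. Given $u\in V_a$ and $u'\in V_b$, take a vertex $r\neq g$ on both $P_{bu}$ and $P_{au'}$. Then
\[d(b,u)+d(a,u')=d(a,r)+d(r,u)+d(b,r)+d(r,u')\ge d(a,u)+d(b,u').\]
Equality would put $r$ on both $P_{au}\subseteq V_a$ and $P_{bu'}\subseteq V_b$. Hence $\psi(u)<\psi(u')$. Choose $\tau$ strictly between $\max_{V_a}\psi$ and $\min_{V_b}\psi$. Then $|\tau|<d(a,b)\le w(ab)$, so we can split $w(ab)$ into positive parts with $w(gb)-w(ga)=\tau$. Every chosen path from $g$ is now the unique geodesic.
\end{proof}

The next lemma obtains strict inequalities from the metrizability of a larger graph.

\begin{lemma}\label{lem:double}
Let $Z$ be a set of vertices of degree two in $G$. Form $G^*$ by replacing each $z\in Z$ with two adjacent vertices $z',z''$ of degree two. If $G^*$ is metrizable, then every path system in $G$ is realized by weights under which every geodesic from $z\in Z$ to a vertex $u$ starts with the same edge as $P_{zu}$.
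\end{lemma}

\begin{proof}
Lift the chosen paths to $G^*$, using the new edges wherever needed. This gives a path system. Realize it, view $G^*$ as a metric graph, and place each $z$ at the midpoint of $z'z''$. This defines weights on $G$.

Each $P_{zu}$ is part of the chosen path of $G^*$ between the far copies of its ends, and the same holds for pairs outside $Z$. So all chosen paths of $G$ are geodesics. If $P_{zu}$ leaves through $z'$, then $d(z'',u)=\frac12w(z'z'')+d(z,u)$. Thus leaving through $z''$ costs an additional $w(z'z'')$.
\end{proof}

Our last tool represents the vertices of a cycle by arcs of a circle. Let $H$ consist of a cycle $v_0\dots v_{n-1}$, a hub $h$ joined to some of its vertices, and possibly a vertex $m$ with $N(m)=\{h,v_0\}$. Let $\cP$ be neighborly. Indices range over $\mathbb Z$, with $v_{i+n}=v_i$. Let $\sigma(i)$ be the largest $i'$ for which $v_iv_{i+1}\dots v_{i'}$ is chosen. Then $\sigma$ is nondecreasing and $i<\sigma(i)<i+n$.

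Merge two sequences of symbols $(\ell_i)$ and $(r_i)$ into one row, putting $r_i$ after $\ell_{\sigma(i)}$ and before $\ell_{\sigma(i)+1}$. If a chosen path from $h$ traverses $v_iv_{i+1}$ forwards, \emph{tie} together all symbols from $\ell_i$ to $\ell_{i+1}$. If one traverses it backwards, tie together all symbols from $r_i$ to $r_{i+1}$. The ties generate classes of consecutive symbols. Write $a\prec b$ if $a$ lies in an earlier class than $b$.

\begin{lemma}\label{lem:arcs}
The system $\cP$ is metric if the following conditions hold.
\begin{itemize}
\item[(i)] For all $i$ we have $\ell_i\prec r_i$, and at least one of $\ell_i\prec\ell_{i+1}$ and $r_i\prec r_{i+1}$.
\item[(ii)] If $m$ is present, let $mv_0v_1\dots v_j$ and $mv_0v_{-1}\dots v_{-k}$ be the longest chosen paths of these forms, where $j,k\geq 0$. Then $\ell_0\prec\ell_{j+1}$, $\ell_j\prec r_0$, $\ell_0\prec r_{-k}$ and $r_{-k-1}\prec r_0$.
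\end{itemize}
Every neighborly system in a wheel is strictly metric.
\end{lemma}

\begin{proof}
Give the symbols real values that are constant on classes and increase from class to class, so that adding $n$ to the indices adds a constant. Put $\rho_i=(r_i-\ell_i)/2$ and $\pi_i=(r_i+\ell_i)/2$. Give $v_iv_{i+1}$ weight $\pi_{i+1}-\pi_i$ and each edge $hv_i$ weight $\rho_i$. These weights are positive by (i). The path $hmv_0$ will have total weight $\rho_0$.

We have $|\rho_{i+1}-\rho_i|\le\pi_{i+1}-\pi_i$. The ties give equality, with the correct sign, along the chosen paths from $h$. Hence $d(h,v_i)=\rho_i=w(P_{hv_i})$. The weight of the arc $v_i\dots v_{i'}$ minus $\rho_i+\rho_{i'}$ equals $\ell_{i'}-r_i$. So a chosen arc weighs at most as much as the best route through $h$, and any other arc weighs at least as much. This handles all pairs not involving $m$. In a wheel there are no ties, and all these comparisons are strict.

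By (ii) we can pick $\xi\in[\ell_j,\ell_{j+1}]$ and $\eta\in[r_{-k-1},r_{-k}]$, both in the open interval $(\ell_0,r_0)$. Stretch the line periodically just after $\ell_0$, or just before $r_0$, until $\xi-\ell_0=r_0-\eta$. Since $r_0\le\ell_n$, the translates of the stretch do not interfere. Use the stretched values throughout, and put $w(hm)=(\xi-\ell_0)/2$ and $w(mv_0)=(r_0-\xi)/2$. Compared with the best route through $h$, the path $mv_0\dots v_i$ has excess $\ell_i-\xi$, and $mv_0\dots v_{-i}$ has excess $\eta-r_{-i}$. These have the required signs.
\end{proof}

\section{Graphs Without Obstructions}

The first lemma follows the approach of \cite{CCL1,CCL2}.

\begin{lemma}\label{lem:A}
A reduced graph that contains none of $K_{2,4}$, $F_2$, $D$, $K_{3,3}$ and the prism is a theta graph or a subdivision of $K_5$, of $K_5-e$, or of a wheel.
\end{lemma}

\begin{proof}
Take Tutte's decomposition \cite{Tu} of the skeleton into cycles, bonds and simple $3$-connected graphs. Suppose that it has two leaves. Neither is a cycle, because the skeleton has minimum degree at least three. So each leaf provides two openly disjoint paths, of at least two edges each, between its two attachment vertices. For a bond this uses the absence of compliant edges. Join the two pairs of attachment vertices by two disjoint, possibly trivial, paths. We obtain $K_{2,4}$, $F_2$ or $D$, according as the pairs share two, one or no vertices.

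So the skeleton is a bond, necessarily with three edges, or is simple and $3$-connected. In the latter case two disjoint cycles would give a prism by Menger's theorem. By Lov\'asz \cite{Lo}, a simple graph of minimum degree at least three without two disjoint cycles is $K_5$, a wheel, or $K_{3,n}$ with edges possibly added in the part of size three. Here $n\le2$, which gives $K_4$, $W_4$ or $K_5-e$.
\end{proof}

Call the following graphs \emph{basic}:
\begin{itemize}
\item $B(s,t)$, and $\Theta_{2,b,c}$;
\item subdivisions of $W_4$ whose long edges are among two opposite rim edges, or among a spoke and a rim edge disjoint from it;
\item subdivisions of $K_4$ whose long edges are two adjacent edges, or lie on a Hamiltonian path whose middle chain has at most two edges.
\end{itemize}
Each is a topological minor of some $B(s,t)$. Deleting $xy$ or $yz$ gives the two kinds of $W_4$. From the second kind, deleting $xy$ or $xz$ gives the two kinds of $K_4$. Deleting the triangle $xyz$ gives the theta graphs.

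Call $\Theta_{3,3,3}$, $T$, $S$, $W_6$ and the following nine graphs \emph{sporadic}. All subdivisions are by one vertex.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$E_1$ & $T$ with the edge $h0$ & $E_6$ & $W_5$, a spoke subdivided\\
$E_2$ & $T$ with a path $hm0$ & $E_7$ & $W_5$, a rim edge subdivided\\
$E_3$ & $E_2$ without the edge $h1$ & $E_8$ & $K_5-e$, $px$ and $py$ subdivided\\
$E_4$ & $W_4$, two opposite spokes subdivided & $E_9$ & $K_5-e$, $px$ and $qx$ subdivided\\
$E_5$ & $W_4$, a spoke and an adjacent rim edge subdivided
\end{tabular}
\end{center}
Every sporadic graph contains $T$, $S$ or $\Theta_{3,3,3}$.

\begin{lemma}\label{lem:B}
A graph as in Lemma \ref{lem:A} that contains no $F_j$ is basic, sporadic, $K_5$ or $W_5$.
\end{lemma}

\begin{proof}
By $F_{11}$, a theta graph is basic or is $\Theta_{3,3,3}$.

\emph{Skeleton $K_4$.} By $F_7$ and $F_9$, at most three edges are long. If they form a triangle, the graph is $T$ by $F_6$. If they form a star, it is $S$ by $F_8$. Otherwise the graph is basic, unless the long edges form a path $abcd$ whose middle chain has at least three edges. Then deleting $ad$ leaves a theta graph, which must be $\Theta_{3,3,3}$. So the graph is $E_3$.

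\emph{Skeleton $W_4$, with rim $1234$.} In any wheel, two consecutive long spokes give $F_2$. If $h1$ and $h3$ are long, deleting $h2$ gives a $K_4$ with a long triangle. This must be $T$, so the graph is $E_4$. Now let at most one spoke be long. If $h1$ and $12$ are long, deleting $h4$ must give $S$, so the graph is $E_5$. If $12$ and $23$ are long, deleting $h4$ must give $T$. The chain $h4$ then has at most two edges, since otherwise deleting $h1$ and $h3$ gives $F_{11}$. So the graph is $E_1$ or $E_2$. All other cases are basic.

\emph{Skeleton $K_5$ or $K_5-e$.} A long edge between two vertices of degree four gives $K_{2,4}$. This settles $K_5$. In $K_5-e$, if the long edges form a matching, the graph is basic. Otherwise we may assume that $px$ is long, together with $py$ or $qx$. Deleting $yz$ must then give $E_5$ or $E_4$, so the graph is $E_8$ or $E_9$.

\emph{Skeleton $W_n$, $n\ge5$.} If $h1$ is long, keep only this spoke and the last three. The result must be $E_5$, so $n=5$ and the graph is $E_6$. Suppose that no spoke is long. If the subdivided rim has at least seven vertices, some three spokes cut it into arcs of at least two edges each, giving $F_6$. This leaves $W_5$, $W_6$ and $E_7$.
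\end{proof}

A \emph{double square} is $D$ with any of the following additions: the edges $x_iy_i$, vertices $z_i$ with $N(z_i)=\{u_i,v_i\}$, and the \emph{chord} $x_1y_2$. Let $E_{10}$ be $K_{2,4}$ with a path $u_1zu_2$ and the edge $u_1u_3$.

\begin{lemma}\label{lem:C}
Let $H$ be a reduced graph on at least seven vertices that contains no $F_j$, but contains $K_{2,4}$, $K_{3,3}$, $D$ or the prism. Then $H=K_{2,n}$, or $H$ has at most ten vertices and satisfies one of the following:
\textup{(a)} it has adjacent twins;
\textup{(b)} all its induced paths are shortest;
\textup{(c)} it is bipartite of order seven;
\textup{(d)} it is $E_{10}$;
\textup{(e)} it is a double square.
\end{lemma}

\begin{proof}
An \emph{ear} of a subgraph $K$ is a path that meets $K$ exactly in its two ends and is not an edge of $K$. By $2$-connectivity, every vertex outside $K$ lies on an ear. If all ears have at most two edges, the vertices outside $K$ are independent.

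A prism in $H$ would be unsubdivided, by $F_4$ and $F_5$. An ear through a seventh vertex would then subdivide an edge or create $F_2$. So $H$ contains no prism. Similarly a $K_{3,3}$ is unsubdivided, by $F_3$. An ear through a seventh vertex must join two vertices of one part, and so creates $K_{2,4}$.

\emph{Suppose that $H$ contains $K_{2,4}$.} It is unsubdivided, by $F_1$. Let $U$ be the set of all common neighbors of $x$ and $y$, and let $K=K_{2,|U|}$. By $F_1$, every ear other than the edge $xy$ has both ends in $U$, and such an ear exists only if $|U|=4$. So either $H=K_{2,n}$, or $|U|=4$. In the latter case, $F_{13}$ shows that the set $Z$ of remaining vertices is independent, with all its neighbors in $U$. The edge $xy$ gives (a), so assume that it is absent.

Let $|Z|\ge2$. By $F_{14}$, the neighborhoods of the vertices of $Z$ are pairs, any two of them equal or disjoint. Three such vertices give $F_1$ or $F_{13}$, so $Z=\{z,z'\}$. Say $N(z)=\{u_1,u_2\}$. The edge $u_1u_2$ would be compliant. An edge such as $u_1u_3$ gives $F_1$ if $N(z')=N(z)$, and a prism otherwise. The edge $u_3u_4$ gives (a). Without it, $H$ arises from a path by replacing vertices with sets of nonadjacent twins, and (b) holds.

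Let $Z=\{z\}$. If $U$ is independent we have (c), so assume that it spans an edge. If $z$ has at least three neighbors, we get a prism when both ends of that edge are adjacent to $z$, and $F_3$ otherwise. So let $N(z)=\{u_1,u_2\}$. Again $u_1u_2$ is absent. If $u_3u_4$ is the only edge in $U$ we have (a), so assume that $u_1u_3$ is an edge. Then $u_2u_4$ and $u_3u_4$ each give a prism, and $u_1u_4$ gives $F_3$. Thus $H$ is $E_{10}$ or $E_{10}+u_2u_3$, and the latter satisfies (b).

\emph{Suppose that $H$ contains $D$ but not $K_{2,4}$.} By $F_{10}$ and $F_{12}$, this $D$ is unsubdivided and no ear has adjacent ends. Up to symmetry, the remaining ears are as follows.
\begin{itemize}
\item An ear from $u_1$ to $u_2$ gives a prism, and one from $x_1$ to $u_2$ gives $F_2$.
\item An ear from $x_1$ to $y_1$ is an edge, or else it gives $K_{2,4}$.
\item An ear from $x_1$ to $y_2$ is an edge, or else it gives $F_2$. The edges $x_1y_2$ and $y_1x_2$ together give $K_{2,4}$.
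\item An ear from $u_1$ to $v_1$ has at most two edges, by $F_{15}$. Two such ears with two edges give $K_{2,4}$.
\end{itemize}
So $H$ has at most ten vertices. It satisfies (a) if some $u_iv_i$ is an edge, and (e) otherwise.
\end{proof}

\section{Establishing Metrizability}\label{sec:est}

\subsection{Unique geodesics}

\begin{proposition}\label{prop:B}
All graphs on at most five vertices, and all graphs $B(s,t)$, are strictly metrizable.
\end{proposition}

\begin{proof}
A minimal counterexample on at most five vertices is reduced and carries an offending neighborly system. By Lemma \ref{lem:idle} it has no adjacent twins. This leaves only $K_{2,3}$ and $W_4$, which are excluded by Theorem \ref{thm:W} and Lemma \ref{lem:arcs}.

Let $\cP$ be a system in $B(s,t)$, and let $Z$ be the set of vertices of degree two. Doubling them gives $B(2s-1,2t-1)$, which is metrizable by Theorem \ref{thm:LZL}(a). Let $w$ be given by Lemma \ref{lem:double}. The chosen paths between the five vertices outside $Z$ form a system in $K_5-e$. Realize it strictly, and spread the weights along the chains to get $w'$.

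Let $Q\ne P_{ab}$ be an $ab$ path openly disjoint from $P_{ab}$. If $a$ or $b$ is in $Z$, then $w(Q)>w(P_{ab})$. Otherwise $w(Q)\ge w(P_{ab})$ and $w'(Q)>w'(P_{ab})$. So for small $\varepsilon>0$, all these inequalities are strict under $w+\varepsilon w'$.

This suffices. If some geodesic were not chosen, take one with the fewest edges. Its proper subpaths are chosen, so it is openly disjoint from the chosen path with the same ends. Hence it is strictly heavier than that path, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SM}]
Suppose that some graph contains none of the nine and is not strictly metrizable, and take a minimal one. It is reduced, carries an offending neighborly system, contains no $F_j$, and is not sporadic. By Lemmas \ref{lem:A} and \ref{lem:B} it is basic, $K_5$ or $W_5$. This contradicts Proposition \ref{prop:B} or Lemma \ref{lem:arcs}. With Proposition \ref{prop:anti}, this determines $\FSM$.

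Five of the six graphs have maximum degree three, and for them minors and topological minors coincide. In a minimal model of a $K_{2,4}$ minor, each of the two vertices of degree four either remains one vertex or splits into two vertices of degree three. If neither splits we get $K_{2,4}$, and if one splits we get $F_2$. If both split we get $D$ or $F_9$, according as they pair up the four paths in the same way or not. Conversely, these four graphs all have a $K_{2,4}$ minor. So excluding the six minors is the same as excluding the nine topological minors. By Proposition \ref{prop:anti}, none of the six is a minor of another.
\end{proof}

\subsection{Double squares}

\begin{proposition}\label{prop:D}
Every neighborly system in a double square is metric.
\end{proposition}

\begin{proof}
Let the \emph{side} $\Gamma_i$ be the subgraph on the \emph{ends} $x_i,y_i$ and the \emph{inner} vertices $u_i,v_i,z_i$.

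\emph{One side.} Drop the index. Every chosen path between vertices of $\Gamma$, except possibly $P_{xy}$, stays in $\Gamma$ and has at most two edges. If $z$ is present, write $P_{zx}=zgx$ and $P_{zy}=zg'y$. Suppose that we are given numbers with
\begin{equation}\label{eq:side}
-X(x)=X(y)=s,\quad |X(p)|<s\ \text{ for inner }p,\quad X(u)+X(v)=0,\quad X(g)\le X(z)\le X(g').
\end{equation}
For $p=u,v$ put $w(px)=(s+X(p))/2$ and $w(py)=(s-X(p))/2$. Give the edge $xy$, if present, weight $s$. Give the two edges at $z$ total weight $s$, so that the weight of $zg$ minus the other weight is $X(z)$ if $g\ne g'$, and $-|X(g)|$ if $g=g'$.

Then all $uv$ paths and all $xy$ paths with two edges weigh $s$. The chosen paths inside $\Gamma$ are geodesics of $\Gamma$, and $d(p,x)-d(p,y)=X(p)$ throughout $\Gamma$. These distances persist in the whole graph as long as every outside $xy$ path weighs at least $s$.

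We specify these data by \emph{positions}, $\alpha$ on $\Gamma_1$ and $\beta$ on $\Gamma_2$. Let $c_i$ be the average position of $u_i$ and $v_i$. Put $X=\alpha-c_1$ on $\Gamma_1$ and $X=c_2-\beta$ on $\Gamma_2$. The two ends of a side must be symmetric about $c_i$, at distance $s_i$ from it. The left ends are $x_1,y_2$ and the right ends are $y_1,x_2$. Write $a=w(x_1x_2)$ and $b=w(y_1y_2)$. Below, $p\in\Gamma_1$ and $q\in\Gamma_2$.

\emph{No chord.} Each $P_{pq}$ uses exactly one link. If $a-b=c_1-c_2$, then the route through the $x$-link minus the route through the $y$-link is $\alpha(p)-\beta(q)$.

Put an inner vertex $p$ at $-2$ if $P_{py_2}$ uses the $x$-link, at $2$ if $P_{px_2}$ uses the $y$-link, and at $0$ otherwise. Put an inner vertex $q$ at $-2$ if $P_{x_1q}$ uses the $y$-link, at $2$ if $P_{y_1q}$ uses the $x$-link, and at $0$ otherwise. A chosen path from $z$ that leaves its side through $x$ passes $g$, and one that leaves through $y$ passes $g'$. This gives the last condition of \eqref{eq:side}.

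If $P_{x_1y_2}$ uses the $x$-link, fix $y_2$ at $-1$. Otherwise fix $x_1$ at $-1$. If $P_{y_1x_2}$ uses the $y$-link, fix $x_2$ at $1$. Otherwise fix $y_1$ at $1$. Call the other two ends \emph{loose}. By consistency, position $-2$ occurs only on the side with a loose left end, and $2$ only on the side with a loose right end. If a side has one loose end, place it by symmetry about $c_i$. If it has two, take $s_i$ large. Then \eqref{eq:side} holds, left ends are at most $-1$, and right ends are at least $1$.

Suppose that $P_{pq}$ uses the $x$-link. Then so do $P_{x_1q}$ and $P_{px_2}$. If $p=y_1$, then $\alpha(p)=1\le\beta(q)$. If $q=y_2$, then $\alpha(p)\le-1=\beta(q)$. Otherwise $\alpha(p)\le0\le\beta(q)$. The $y$-link is symmetric.

Finally choose $a,b>0$ with $a-b=c_1-c_2$ and $a+b\ge|s_1-s_2|$. If $P_{x_1y_1}$ leaves $\Gamma_1$, then both ends of $\Gamma_1$ are loose, so we can take $a+b=s_1-s_2$. The same holds with the sides exchanged. All chosen paths are now geodesics.

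\emph{With the chord.} The path $P_{y_1x_2}$ passes through $x_1$ or $y_2$, and by symmetry we assume that it passes through $x_1$. Call the system \emph{special} if this path is $y_1y_2x_1x_2$. Otherwise the path avoids $y_2$. Put the inner vertices of $\Gamma_1$ at $0$, with $s_1=6$ in the special case and $s_1=1$ otherwise. Put an inner vertex $q$ at $2$ if $P_{y_1q}$ avoids $y_2$, which never happens in the special case, and at $0$ otherwise. Put $x_2$ at $6$ and place $y_2$ by symmetry. As before, \eqref{eq:side} holds.

Let $w(x_1y_2)=b=3$ and $a=3-c_2>0$. Then $s_2=a+3$ and $s_1\le b+3$, with equality in the special case. So distances in the sides persist, and both paths $P_{x_iy_i}$ are geodesics. Relative to the route through the chord, the $y$-link saves $\alpha(p)$ and the $x$-link saves $\beta(q)$. The special path weighs $9$ and ties with both links. Every other $P_{pq}$ crosses between the sides once, and there are three cases.
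\begin{itemize}
\item If $\beta(q)>0$, then consistency with $P_{y_1q}$ forces the $x$-link, and $\beta(q)>\alpha(p)$.
\item If $\beta(q)\le0$ and $p=y_1$, then the $y$-link is used, and $\alpha(p)>0$.
\item Otherwise $\alpha(p),\beta(q)\le0$, so the chord is optimal. Since chosen paths are induced, the $y$-link can be used only if $p\ne x_1$, and then $\alpha(p)=0$. Likewise the $x$-link can be used only if $\beta(q)=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{thm:M}}

Suppose that some non-metrizable graph contains no $F_j$. Take a minimal such graph $H$, and a non-metric system $\cP$ in it. Then $H$ is reduced and $\cP$ is neighborly. We have four restrictions.
\begin{itemize}
\item[(M1)] Some chosen path is not shortest, since otherwise unit weights work.
\item[(M2)] No chosen path is as in Theorem \ref{thm:LZL}(b).
\item[(M3)] No edge is as in Lemma \ref{lem:idle}. In particular, no edge of a triangle is idle, and there are no adjacent twins.
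\item[(M4)] If suppressing a vertex $g$ gives a basic graph, there is a free pair at $g$. In particular, each of the two edges at $g$ begins a longer chosen path from $g$.
\end{itemize}
Here (M4) follows from Lemma \ref{lem:free} and Proposition \ref{prop:B}.

By (M1) and (M2), $H$ has at least seven vertices. If it has exactly seven, then chosen paths have at most three edges, and one of them is a \emph{detour}: an induced path with three edges whose ends have a common neighbor. In that case $H$ is not bipartite.

We now apply Lemmas \ref{lem:A}--\ref{lem:C}. The basic graphs, $K_{2,n}$, $\Theta_{3,3,3}$ and double squares are excluded by Theorems \ref{thm:CL}--\ref{thm:LZL} and Proposition \ref{prop:D}. The graphs $T$ and $E_4$ are bipartite of order seven, and $E_9$ has adjacent twins. There remain
\[E_{10},\ E_1,\ S,\ E_8,\ E_5,\ E_6,\ E_7,\ W_6\quad\text{(seven vertices)},\qquad E_3,\ E_2\quad\text{(eight vertices)}.\]

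\paragraph{The graph $E_{10}$.}
By (M3) applied to $u_1u_3$, the path $u_3u_1z$ is chosen. This rules out the detours $u_3xu_2z$ and $u_3yu_2z$. The only other detour is $u_3u_1zu_2$. It misses $x,y,u_4$, contrary to (M2).

\paragraph{The graph $E_1$.}
By (M3) applied to $h0$, the path $0h3$ is chosen. This rules out the detours $0123$ and $0543$. The others are $0h32$ and its mirror image. If $0h32$ is chosen, then neither $210$ nor $21h$ is, contrary to (M4).

\paragraph{The graph $S$.}
We use the following weights $w_0$, here and for $E_8$. Unsubdivided edges weigh $1$. Each edge of a long chain weighs $1/2$ if the chain is chosen, and $1$ otherwise.

Let the long chains of $S$ be $cm_ia_i$. By (M2), no path $m_ia_ia_jm_j$ is chosen. So the chosen paths, other than edges, have the forms
\[m_icm_j,\qquad cm_ia_i,\qquad cm_ia_ia_j,\qquad m_ja_ja_i,\qquad m_jcm_ia_i.\]
Each is a $w_0$-geodesic whenever it is chosen.

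\paragraph{The graph $E_8$.}
Let the long chains be $xmp$ and $ym'p$. By (M3), the paths $qxm$, $qym'$ and $qzp$ are chosen. So are one of $zxm,xzp$, one of $zym',yzp$, and one of $yxm,xym'$. By symmetry, assume that $yxm$ is chosen.

Suppose that $xzpm'$ is chosen. Then so are $yzp$ and $mpm'$. Consider the sets $V_x$ and $V_p$ at $m$. For $u\in V_x\subseteq\{x,y,q,z\}$ and $u'\in V_p\subseteq\{p,m',z\}$, both $P_{pu}$ and $P_{xu'}$ contain $z$. This contradicts (M4).

Suppose that $mxym'$ is chosen. By (M4), so are $mpz$ and $m'pz$, and hence $xzp$ and $yzp$. This determines $\cP$. It is realized by weight $1$ on $mx$, $m'y$ and $zp$, and weight $2$ elsewhere.

In all other cases $P_{mm'}=mpm'$, and $P_{xm'}$ is $xym'$ or $xmpm'$. Then $w_0$ works. Indeed, a chosen path from $m$ or $m'$ to a nonadjacent branch vertex consists of one edge followed by a path of weight $1$. A chosen path from $p$ to $x$, $y$ or $q$ is a chosen chain or weighs $2$. All of these are geodesics, as is $mpm'$.

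\paragraph{The graphs $E_5,E_6,E_7,W_6$.}
We verify the conditions of Lemma \ref{lem:arcs}. The long spoke, if any, ends at $v_0$, and the rim vertex of degree two, if any, is $v_1$. We have $n\in\{5,6\}$ and $\sigma(i)\le i+3$. Up to translation, the ties come from at most one run $I$ within $\ell_{-1},\dots,\ell_1$ and at most one run $J$ within $r_0,\dots,r_2$. Both runs occur only in $E_5$, and then $I$ goes from $\ell_{-1}$ to $\ell_0$ and $J$ from $r_1$ to $r_2$.

We check (i). Suppose that only $I$ occurs. The edges with $\ell_i$ tied to $\ell_{i+1}$ are incident with $v_0$, and $r_0$ is tied to nothing, since it lies between $\ell_1$ and $\ell_4$. A tie between $\ell_i$ and $r_i$ would need $i\equiv-1$ and $\sigma(-1)=0$, with $I$ reaching from $\ell_{-1}$ to $\ell_1$. But for such $I$ the path $v_{-1}v_0v_1$ is chosen. The case of $J$ alone is symmetric.

If both runs occur, then up to translation all ties are among $\ell_3,\ell_4,\ell_5,r_1,r_2,r_3$. So (i) can fail only if $\ell_3$ is tied to $r_3$, which needs $\sigma(1)=2$ and $\sigma(3)=4$. Then $P_{v_1v_3}$ is neither arc of the rim, so it passes through $h$. It begins with $v_1v_2h$ and is not induced, a contradiction.

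We check (ii), where $n=5$ and $j,k\le2$. The symbol $r_0$ is the first of its class, so $\ell_j\prec r_0$ and $r_{-k-1}\prec r_0$. If $I$ does not reach $\ell_1$, the class of $\ell_0$ ends at $\ell_0$ or no later than $r_{-3}$. Both of these precede $\ell_1$ and $r_{-k}$, as required.

If $I$ reaches $\ell_1$, then $H=E_5$ and $P_{hv_1}$ passes through $v_0$. Hence $j\ge1$ and $\ell_0\prec\ell_{j+1}$. Also $k\le1$, because $v_3hm$ is chosen by (M3). If $r_{-k}$ were tied to $\ell_0$, we would have $k=1$ and $\sigma(-1)=0$. Then $P_{v_4v_1}$ avoids $v_0$, and hence $h$, so it is $v_4v_3v_2v_1$. This path misses $h,v_0,m$, contrary to (M2).

\paragraph{The graph $E_3$.}
The edges are those of the hexagon $012345$, together with $h3,h5,hm,m0$. The permutation $(0\,3)(1\,2)(4\,m)(5\,h)$ is a symmetry.

Partition $\{4,5,h,m\}$ as follows: $u\in L$ if $P_{2u}$ starts with $21$, $u\in R$ if $P_{1u}$ starts with $12$, and $u\in M$ otherwise. Call $(u,u')$ \emph{good} if $P_{3u}$ and $P_{0u'}$ are disjoint. By (M4) at $2$ and at $1$, there is a good pair in $L\times M$ and one in $M\times R$. The pairs $(m,h)$ and $(5,4)$ are never good.

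By consistency, $h\in L$ implies $m\in L$, and $4\in L$ implies $5\in L$. Symmetrically, $5\in R$ implies $4\in R$, and $m\in R$ implies $h\in R$. So $h\in L$ would force $(M,R)=(\{5\},\{4\})$, and $4\in L$ would force $(M,R)=(\{m\},\{h\})$. Both are impossible. Therefore $L\subseteq\{5,m\}$, and symmetrically $R\subseteq\{4,h\}$. In particular $210$ and $123$ are chosen.

If $P_{04},P_{0h}$ avoid $3$ and $P_{35},P_{3m}$ avoid $0$, then all chosen paths are shortest, contrary to (M1). By symmetry, assume that $P_{0r}$ passes through $3$ for some $r\in\{4,h\}$. Since $123$ is chosen, $r\in R$. But $r$ is not the second entry of any good pair. So $R=\{4,h\}$, and $L,M$ are $\{5\},\{m\}$ in some order. Both $5$ and $m$ are then first entries of good pairs, so $P_{35}$ and $P_{3m}$ avoid $0$.
\begin{itemize}
\item If $r=h$, the good pair in $M\times R$ is $(m,4)$. The paths $0123h$, $054$ and $3hm$ are chosen. Give $0m,mh,05,5h,34$ weight $2$ and all other edges weight $1$.
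\item If $r=4$, that pair is $(5,h)$. The paths $2345$, $0mh$ and $3hm$ are chosen. Put $w(05)=3$. If $m05$ is chosen, then so is $mh34$, and we also put $w(h5)=3$. All other weights are $1$.
\end{itemize}
In both cases, every path still allowed by these restrictions is a geodesic.

\paragraph{The graph $E_2$.}
This graph is bipartite, so induced paths with at most three edges are shortest. By (M2), no chosen path has more than four edges. Up to the reflection $i\mapsto-i$ of the hexagon, the induced paths with four edges are
\[21054,\quad01234,\quad50123,\quad m0123,\qquad12345,\quad01h34,\quad0mh34,\quad21h54.\]
The path $12345$ is excluded by (M2). The last three are excluded by (M4) at $4$ or at $2$. By (M1) and symmetry, either $21054$ is the only chosen path with four edges, or one of $01234$, $50123$, $m0123$ is chosen. The first alternative is row 1 of the table below. In the second, $0123$ is chosen, which excludes the reflections of these three paths. We assume this from now on.

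We claim that if $50123$ is chosen, then so is $1054$. Take a free pair $u\in V_1$, $u'\in V_3$ at $2$. Both lie in $\{4,h,m\}$. If $u=4$, then $21054$ is chosen. Otherwise $P_{3u}$ contains $h$, so $P_{1u'}$ avoids $h$ and $3$. If $u'=m$, then $23hm$ is chosen and $h,m\in V_3$, a contradiction. So $u'=4$ and $P_{14}=1054$.

We now distinguish five cases.
\begin{itemize}
\item $1234$ and $m0123$ are chosen. By the claim, $50123$ is not. This is row 2.
\item $1234$ is chosen and $m0123$ is not. Then $01234$ is chosen. By (M4) so is $45h$, and hence $mh54$. This is row 3.
\item Neither $1234$ nor $m0123$ is chosen. Then $50123$ and $1054$ are. This is row 4.
\item $1234$ is not chosen, while $m0123$ and $45h$ are. At vertex $4$ we have $V_3\subseteq\{2,3\}$. So a free pair consists of $2$ and some $u'\in V_5$, where $P_{52}$ avoids $3$, and $P_{3u'}$ begins with $3h$. Hence $234$ and $2105$ are chosen, and then so is $1054$. This is row 5.
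\item $1234$ is not chosen, while $m0123$ and $43h$ are. We treat this case after the table.
\end{itemize}
\begin{center}
\begin{tabular}{clccc}
row & chosen paths & $01,12,23,34,45,50$ & $h1,h3,h5$ & $m0,mh$\\\hline
1 & $21054$, all others shortest & $1,1,2,2,1,1$ & $2,1,2$ & $2,1$\\
2 & $m0123$, $1234$, not $50123$ & $1,1,1,1,2,2$ & $2,2,1$ & $1,2$\\
3 & $01234$, $mh54$, $mh3$, not $50123$ & $1,1,1,1,2,2$ & $2,2,1$ & $2,1$\\
4 & $50123$, $1054$, $mh3$ & $1,1,2,3,2,1$ & $3,2,3$ & $3,1$\\
5 & $m0123$, $45h$, $234$, $2105$, $1054$ & $1,1,1,4,1,2$ & $3,3,2$ & $2,2$
\end{tabular}
\end{center}
In each row, the given weights make every remaining candidate path a geodesic, provided it is consistent with the listed paths.

In the fifth case, consistency forces $1054$ and $m054$. So every chosen path from $m$, other than $mh$, starts with $m0$. The path $0mh$ is chosen, since otherwise $mh$ is idle and $mP_{0h}$ violates (M3). Delete $m$ and replace $0mh$ by $01h$. This gives a system in $T$. At vertex $0$ it has $V_5=\{4,5\}$, and both $P_{14}$ and $P_{15}$ contain $5$, so there is no free pair. By Lemma \ref{lem:free} this system is strictly metric, and then no geodesic from $0$ continues past $h$. Restore $m$ with $w(m0)=\varepsilon$ and $w(mh)=d(0,h)-\varepsilon$. For small $\varepsilon>0$ this realizes $\cP$.

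\medskip
No counterexample remains. Together with Proposition \ref{prop:anti}, this proves Theorem \ref{thm:M}.\qed

\section{The Computational Perspective}

Lemmas \ref{lem:A}--\ref{lem:C} and Proposition \ref{prop:B} show that, among large reduced graphs, allowing ties helps in only one family.

\begin{corollary}\label{cor:large}
A reduced graph on at least eleven vertices is strictly metrizable if and only if it is basic. It is metrizable if and only if it is basic or is $K_{2,n}$.
\end{corollary}

\begin{theorem}\label{thm:alg}
Metrizability and strict metrizability can be decided deterministically in time $O(|V|+|E|)$.
\end{theorem}

\begin{proof}
Split the graph into blocks. Test each block with at most ten vertices against the relevant list. A larger metrizable block is planar. So repeatedly removing a vertex of degree at most five orients its edges with out-degree at most five, and we reject if this fails. We can now locate the edge between two given vertices in constant time.

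Suppress the vertices of degree two one at a time from a queue, recording the length of each new edge. Whenever a new edge is parallel to an original edge that is still present, the latter is compliant. Delete it, and queue any end whose degree drops to two. Accept the block as soon as the current graph is a cycle. Each step takes constant time and preserves both $2$-connectivity and the answer.

If the queue empties, we hold the skeleton and chain lengths of a reduced graph on at least eleven vertices. Apply Corollary \ref{cor:large}. Recognizing $K_{2,n}$ takes linear time, and the skeleton of a basic graph has at most nine edges.
\end{proof}

\section{Open Problems}

The following question from \cite{CL} remains open. Lemma \ref{lem:arcs} shows that the class in question contains all wheels, so it is not closed under subgraphs.

\begin{open}
In which graphs is every neighborly system metric? Can these graphs be recognized in polynomial time?
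\end{open}

\begin{open}
Is there a single construction of weights that covers all the sporadic graphs?
\end{open}

\appendix
\section{Certificates}\label{app}

We write $P\le Q$ for $w(P)\le w(Q)$. In each entry, choose the paths on the left sides, the further paths listed, and all their subpaths. These paths are induced and agree on common pairs. Every remaining pair is adjacent or has a common neighbor, and receives any shortest path. The result is a path system.

In the first five entries the inequalities add up to $0\le0$, so they cannot all be strict. Subscripts of $a,b,m$ are taken modulo $3$.
\begin{itemize}
\item[$K_{3,3}$:] With parts $\{1,2,3\}$ and $\{4,5,6\}$: $263\le243$, $516\le536$, $142\le162$, $534\le514$.
\item[$T$:] $05h\le01h$, $21h\le23h$, $43h\le45h$, $0123\le0543$, $2345\le2105$, $4501\le4321$.
\item[$S$:] $m_icm_{i+1}a_{i+1}\le m_ia_ia_{i+1}$ and $m_{i+1}a_{i+1}a_i\le m_{i+1}cm_ia_i$, for $i=1,2,3$.
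\item[$\Theta_{3,3,3}$:] With chains $sa_ib_it$: $a_isa_{i+1}b_{i+1}\le a_ib_itb_{i+1}$ and $b_itb_{i+1}a_{i+1}\le b_ia_isa_{i+1}$, for $i=1,2,3$. Further path: $sa_1b_1t$.
\item[$D$:] $u_1x_1x_2u_2\le u_1y_1y_2u_2$, $u_1y_1y_2v_2\le u_1x_1x_2v_2$, $v_1x_1x_2v_2\le v_1y_1y_2v_2$, $v_1y_1y_2u_2\le v_1x_1x_2u_2$. Further paths: $x_1v_1y_1y_2$, $y_1v_1x_1x_2$.
\end{itemize}
In the last four entries the inequalities force an edge to have nonpositive weight.
\begin{itemize}
\item[$F_{12}$:] Replace $x_1u_1y_1$ by $x_1uu'y_1$. Then $u'ux_1x_2u_2\le u'y_1y_2u_2$, $uu'y_1y_2v_2\le ux_1x_2v_2$, $v_1x_1x_2v_2\le v_1y_1y_2v_2$, $v_1y_1y_2u_2\le v_1x_1x_2u_2$. Further paths: as for $D$. The sum is $2w(uu')\le0$.
\item[$F_{13}$:] $z'zu_1x\le z'u_2x$, $zz'u_2y\le zu_1y$, $u_1yu_2\le u_1xu_2$, $u_3yu_4\le u_3xu_4$, $u_2xu_3\le u_2yu_3$, $u_2xu_4\le u_2yu_4$. Further paths: $z'zu_1xu_3$, $z'zu_1xu_4$. The sum is $2w(zz')\le0$.
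\item[$F_{14}$:] $zu_1xu_3z'\le zu_2z'$, $u_1zu_2\le u_1yu_2$, $z'u_2y\le z'u_3y$, $u_2yu_3\le u_2xu_3$, $u_1yu_4\le u_1xu_4$, $u_2xu_4\le u_2yu_4$. Further paths: $zu_1yu_4$, $z'u_3xu_4$. The sum is $2w(zu_1)\le0$.
\item[$F_{15}$:] $z'zu_1x_1\le z'v_1x_1$, $zz'v_1y_1\le zu_1y_1$, $u_1y_1v_1\le u_1x_1v_1$, $u_2y_2v_2\le u_2x_2v_2$, $v_1x_1x_2u_2\le v_1y_1y_2u_2$, $v_1x_1x_2v_2\le v_1y_1y_2v_2$, $x_1u_1y_1y_2\le x_1x_2u_2y_2$, $y_1y_2u_2x_2\le y_1u_1x_1x_2$. Further paths: $z'zu_1x_1x_2u_2$, $z'zu_1x_1x_2v_2$, $zz'v_1y_1y_2$. The sum is $2w(zz')\le0$.
\end{itemize}

\end{document}
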